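# Totally geodesic submanifolds of the quaternionic 2-Grassmannian: a short proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Klein's classification of the Lie triple systems, equivalently the totally geodesic submanifolds, of $G_2(\mathbb H^{n+2})$. It covers existence, completeness, congruence, rank and maximality, and uses no earlier classification theorem. It also corrects two points of the original statement: one type consists of two congruence classes, and one system listed as maximal is not maximal.

## 1. Introduction

### 1.1. Known results

Wolf classified the totally geodesic submanifolds of rank one symmetric spaces, and the isoclinic ones of all Grassmannians [W1, W2]. Chen and Nagano [CN] gave a list of the maximal ones in rank two, which turned out to be incomplete.

The classification for $G_2(\mathbb H^{n+2})$ is due to Klein [K1, Theorem 5.3]. His proof uses root-theoretic results from [K2] and a table of curvature identities. It goes through six root configurations in rank two and four characteristic angles in rank one, with further cases according to root multiplicities. Two of the four angles are settled by quoting Wolf's classifications. I know of no other proof; the later accounts [K3, K4] refer to [K1] for it.

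### 1.2. The theorem

Let $n\ge2$. The tangent space of $G_2(\mathbb H^{n+2})$ is $\mathfrak m=\mathbb H^{n\times2}$, with curvature tensor
$$[x,y,z]=(xy^*-yx^*)z-z(x^*y-y^*x).\tag{1}$$
A real subspace closed under (1) is a *Lie triple system*, or *system* for short. Systems correspond bijectively to the complete connected totally geodesic submanifolds through the base point [H, Ch. IV, §7]. *Congruence* means equivalence under the isotropy action $x\mapsto AxB^*$ of $\mathrm{Sp}(n)\times\mathrm{Sp}(2)$. We use the same terms for matrices of other sizes.

Scalars act on columns from the right. Dimensions are real unless stated otherwise. The *height* of a space of matrices is the quaternionic dimension of the span of all their columns. A space of two-column matrices of height at most $n$ is regarded as a subspace of $\mathfrak m$ by embedding this span isometrically in $\mathbb H^n$. This preserves (1) and is well defined up to congruence.

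Let $\mathbb K_w$ be the real span of the first $w$ of $1,i,j,k$. A *type* is a pair $\tau=(w,\ell)$ with $w\in\{1,2,4\}$ and $\ell\ge1$, or the pair $(3,1)$. Put $L_\tau=\mathbb K_w^\ell\subset\mathbb H^\ell$.

We write $(L,L')$ for the matrices with first column in $L$ and second column in $L'$. We write $\mathrm{Sym}(S)$ for the symmetric $2\times2$ matrices with entries in $S$, and $\mathfrak{sp}(2)$ for the skew-Hermitian ones. For $q=q_0+q_1i+q_2j+q_3k$, put
$$\mathcal S_m=\left\{\begin{pmatrix}t&\bar c\\ c&-t\end{pmatrix}:t\in\mathbb R,\ c\in\mathbb K_{m-1}\right\},\qquad
\mu(t,c)=\begin{pmatrix}3t&\bar c\\ c&t+\frac2{\sqrt3}jc\end{pmatrix},\qquad
\nu(q,c)=\begin{pmatrix}2q_0&\bar c\\ c&q\\ 2q_1&\bar ci\\ 2q_2&\bar cj\\ 2q_3&\bar ck\end{pmatrix}.$$

The *models* are the following spaces.

| Model | Definition and range | Dimension | Height | Name in [K1] |
|---|---|---|---|---|
| $\mathrm{Geo}(s)$ | $\mathbb R\,\mathrm{diag}(1,s)$; $0<s<1$, $s\ne\frac12$ | $1$ | $2$ | $(\mathrm{Geo},\arctan s)$ |
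| $P_0(\tau)$ | $(L_\tau,0)$ | $w\ell$ | $\ell$ | $(\mathbb P,0,\tau)$ |
| $P_{1/3}(m)$ | $\mu(\mathbb R\times\mathbb K_{m-1})$; $m=2,3$ | $m$ | $2$ | $(\mathbb S,\arctan\frac13,m)$ |
| $P_{1/2}(w,1)$ | $\nu(\mathbb K_w\times0)$; $1\le w\le4$ | $w$ | $w+1$ | $(\mathbb P,\arctan\frac12,\tau)$ |
| $P_{1/2}(w,2)$ | $\nu(\mathbb K_w\times\mathbb K_w)$; $w=1,2,4$ | $2w$ | $3,4,5$ | $(\mathbb P,\arctan\frac12,\tau)$ |
| $P_1(\tau)$ | $\{\mathrm{diag}(x,x):x\in L_\tau\}$ | $w\ell$ | $2\ell$ | $(\mathbb P,\frac\pi4,\tau)$ |
| $\mathcal S_m$ | $m=4,5$ | $m$ | $2$ | $(\mathbb S^5,\frac\pi4)$ for $m=5$ |
| $G(\tau)$ | $(L_\tau,L_\tau)$; $w\ne3$ | $2w\ell$ | $\ell$ | $(\mathrm G_2,\tau)$ |
| $P(\tau,\tau')$ | $\mathrm{diag}(L_\tau,L_{\tau'})$ | $w\ell+w'\ell'$ | $\ell+\ell'$ | $(\mathbb P\times\mathbb P,\tau,\tau')$ |
| $\mathbb RI\oplus\mathcal S_m$ | $2\le m\le5$ | $m+1$ | $2$ | $(\mathbb S^1\times\mathbb S^5,m)$ |
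| $\mathrm{Sym}(\mathbb C)$ | | $6$ | $2$ | $(Q_3)$ |
| $\mathfrak{sp}(2)$ | | $10$ | $2$ | $(\mathrm{Sp}_2)$ |

The lines with $s=0,\frac12,1$ appear as $P_s(1,1)$.

For $q,c\in\mathbb C$, an isometry replaces the last two rows of $\nu$ by $(0,\sqrt2c)$. For $q,c\in\mathbb R$, it replaces the last three by $(0,\sqrt3c)$. Thus $P_{1/2}(2,2)$ and $P_{1/2}(1,2)$ have the stated heights and can be written with complex entries.

**Theorem.**

**(a)** *A nonzero real subspace of $\mathfrak m$ is a system if and only if it is congruent to a model of height at most $n$.*

**(b)** *Distinct models are not congruent, except that $P(\tau,\tau')\cong P(\tau',\tau)$.*

**(c)** *The models in the last four rows, and $G(w,\ell)$ with $\ell\ge2$, have rank two. The others have rank one.*

**(d)** *Up to congruence, the maximal proper systems are:*

- $P_0(4,n)$, $G(4,n-1)$, $G(2,n)$, *and* $P((4,\ell),(4,n-\ell))$ *for* $0<\ell<n$;
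- *if $n=2$, also* $\mathbb RI\oplus\mathcal S_5$ *and* $\mathfrak{sp}(2)$;
- *if $n=5$, also* $P_{1/2}(4,2)$.

### 1.3. What is new

This is Klein's theorem, with the corrections explained in Section 8. The contribution is the proof, which has three simplifications.

1. One polarized identity replaces both of Wolf's classifications (Section 3).
2. Rank two reduces to that result and to cross products in $\mathbb R^3$ (Section 4).
3. For the exceptional systems we work on $\mathbb H^{n+2}$ rather than on the tangent space. Three commutators determine a Gram matrix, and hence the system, for all multiplicities at once (Section 5).

The use of singular values and Jacobi eigenspaces is shared with [K1], and (8) below corresponds to Proposition 2.4 there. The exterior cube in Section 6 is Klein's construction. The use of Clifford relations for isoclinic submanifolds goes back to Wolf. Computing a Gram matrix from commutators is the familiar uniqueness argument for highest weight modules.

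We use the spectral theorem and singular value decomposition for quaternionic matrices [Z]. For (c) we also use that all maximal abelian subspaces of $\mathfrak m$ are congruent [H, Ch. V, §6].

## 2. Division into cases

Small matrices are padded with zeros when necessary, and $E_{rs}$ denotes a matrix unit. Conjugating all entries by a unit quaternion is a congruence. So we may apply any rotation of $\mathrm{Im}\,\mathbb H$ to the entries.

Let $\mathfrak a=\mathbb RE_{11}\oplus\mathbb RE_{22}$. By (1),
$$[y,h,h]=yh^*h-2hy^*h+hh^*y.\tag{2}$$
For $h=\mathrm{diag}(a,b)\in\mathfrak a$, the operator $y\mapsto[y,h,h]$ is scalar on each of the following seven summands of $\mathfrak m$. The *lower block* consists of rows $3,\dots,n$.

| Summands | Eigenvalues |
|---|---|
| $\mathfrak a$ | $0$ |
| $(\mathrm{Im}\,\mathbb H)E_{11}$ and $(\mathrm{Im}\,\mathbb H)E_{22}$ | $4a^2$ and $4b^2$ |
| $\{cE_{21}\pm\bar cE_{12}:c\in\mathbb H\}$ | $(a\mp b)^2$ |
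| the first and second columns of the lower block | $a^2$ and $b^2$ |

Every nonzero $x\in\mathfrak m$ is congruent to a unique $\mathrm{diag}(a,b)$ with $a\ge b\ge0$. Call $b/a$ its *slope*. This classifies lines, so let $\mathfrak p$ be a system of dimension at least two.

The slope is continuous on the connected set $\mathfrak p\setminus0$. Either it is identically $0$, or it is identically $1$, or after a congruence $\mathfrak p$ contains $h=\mathrm{diag}(a,1)$ with $a>1$. In the last case, $\mathfrak p\cap\mathfrak a$ is $\mathfrak a$ or $\mathbb Rh$. Sections 3–5 treat these possibilities in order and so prove the "only if" part of (a).

## 3. Slopes zero and one

Each $\mathcal S_m$ is a system. Indeed, on Hermitian matrices (1) is the double commutator. On $\mathcal S_m$ we have $xy+yx=2(x,y)I$ for a real inner product, whence
$$[x,y,z]=4(y,z)x-4(x,z)y.$$
For $m\ge3$, however, $\mathcal S_m$ is not closed under $xy^*z$, because
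$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}0&-i\\ i&0\end{pmatrix}=iI.$$
Closure under $xy^*z$ is invariant under congruence. Therefore
$$\mathcal S_4\not\cong P_1(4,1)=\mathbb HI.\tag{3}$$

**Lemma 1.** *Let $r\in\{1,2\}$, and let $\mathfrak p\subset\mathbb H^{N\times r}$ be a nonzero system with $x^*x\in\mathbb RI$ for all $x\in\mathfrak p$. If $r=1$, where this condition is automatic, then $\mathfrak p$ is congruent to some $L_\tau$. If $r=2$, it is congruent to some $P_1(\tau)$, to $\mathcal S_4$, or to $\mathcal S_5$.*

*Proof.* Polarization gives $x^*y+y^*x=2(x,y)I$ for a real inner product on $\mathfrak p$. So (2) becomes
$$[y,x,x]=(x,x)y-4(x,y)x+3xx^*y.$$
Thus $xx^*y\in\mathfrak p$. Polarizing again,
$$(xz^*+zx^*)y\in\mathfrak p\qquad(x,y,z\in\mathfrak p).\tag{4}$$

Fix $h\in\mathfrak p$ with $h^*h=I$, and put
$$F=\{\phi\in\mathbb H^{r\times r}:h\phi\in\mathfrak p\},\qquad U=\{u\in\mathfrak p:h^*u=0\}.$$
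The projection $hh^*$ preserves $\mathfrak p$, so $\mathfrak p=hF\oplus U$. For $u,v\in U$ and $\phi\in F$, apply (4) with $(x,z)=(u,h)$ and $y=h\phi$ or $y=v$. This gives
$$u\phi\in U,\qquad u^*v\in F.$$
If $U\ne0$, then $F$ is an algebra, since $\phi\psi=u^*(u\phi\psi)$ when $u^*u=I$.

The same two inclusions allow Gram–Schmidt orthogonalization in $U$ with coefficients in $F$. We obtain $\mathfrak p=h_1F\oplus\dots\oplus h_\ell F$ with $h_s^*h_t=\delta_{st}I$. The columns of the $h_s$ are orthonormal. Hence $\mathfrak p\cong F^\ell$, where $\ell=1$ or $F$ is an algebra.

It remains to normalize $F$ under conjugation by $\mathrm{Sp}(r)$. Take an orthonormal basis $I,I_1,I_2,\dots$ of $F$. The $I_s$ are skew-Hermitian, anticommute, and have square $-I$. We normalize as many of them as are present.

- By the spectral theorem, we may take $I_1=iI$.
- Then $I_2=Aj$ with $A$ complex, symmetric and unitary. Choose a square root $B$ of $A$ that is a polynomial in $A$. It is symmetric and unitary, so $B^*I_1B=iI$ and $B^*I_2B=jI$.
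- The remaining $I_s$ are now $A_sk$, where the $A_s$ are anticommuting real symmetric involutions. If one $A_s$ is $\pm I$, it is the only one. Otherwise all the $A_s$ are traceless.

Consequently either $F=\mathbb K_wI$, or $r=2$ and $F=\mathbb K_3I\oplus\Lambda k$, where $\Lambda$ is a nonzero space of traceless real symmetric matrices. The first alternative gives $L_\tau$ or $P_1(\tau)$.

In the second alternative $kI\notin F$, so $F$ is not an algebra and $\ell=1$. The traceless real symmetric matrices form a plane, and $\mathrm O(2)$ is transitive on its lines. So this alternative gives at most one class in each of the dimensions $4$ and $5$. These classes are $\mathcal S_4$ and $\mathcal S_5$: both satisfy the hypothesis, and by height, dimension and (3), neither is a $P_1(\tau)$. ∎

This settles slope one.

For slope zero, all nonzero elements of $\mathfrak p$ have matrix rank one. Any two have the same kernel or the same image, since otherwise their sum has rank two. Fix $x\ne0$ in $\mathfrak p$. Then $\mathfrak p$ is the union of its subspaces $\{y:\ker y\supset\ker x\}$ and $\{y:\mathrm{im}\,y\subset\mathrm{im}\,x\}$, so it equals one of them.

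After a congruence, $\mathfrak p$ therefore lies in the first column or the first row. In the first case Lemma 1 gives $P_0(\tau)$. In the second case apply it to $\mathfrak p^*\subset\mathbb H^2$, noting that $x\mapsto x^*$ preserves (1). This gives $P_0(w,1)$ or $G(w,1)$.

## 4. Systems containing $\mathfrak a$

Put $J=E_{12}-E_{21}$ and $K=E_{12}+E_{21}$. Call the elements of $\mathbb HE_{12}\oplus\mathbb HE_{21}$ *antidiagonal*.

**Lemma 2.** *Let $\mathfrak p\supset\mathfrak a$ be a system.*

1. *If $\mathfrak p$ contains no nonzero antidiagonal matrix, it is congruent to some $P(\tau,\tau')$. Otherwise, after a congruence by diagonal matrices, it contains $\mathrm{Sym}(\mathbb R)$.*
2. *Suppose $\mathfrak p\supset\mathrm{Sym}(\mathbb R)$. Put $S=\{s:sE_{11}\in\mathfrak p\}$ and $T=\{t:tJ\in\mathfrak p\}$.*
   - *If $J\in\mathfrak p$, then $\mathfrak p\cong G(w,\ell)$ with $\ell\ge2$, and $\dim S=\dim T=w$.*
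   - *If $J\notin\mathfrak p$, then $\mathfrak p$ is congruent to $\mathbb RI\oplus\mathcal S_m$, $\mathrm{Sym}(\mathbb C)$ or $\mathfrak{sp}(2)$. The pair $(\dim S,\dim T)$ is respectively $(1,m-2)$, $(2,0)$ or $(3,1)$.*

*Proof.* For $h=\mathrm{diag}(4,1)$, the seven eigenvalues in Section 2 are distinct. So $\mathfrak p$ is the sum of its intersections with the seven summands. For columns $u,v$ in the lower block,
$$[(u,0),(0,v),I]=(v^*u)E_{21}-(u^*v)E_{12}.\tag{5}$$

*Part 1.* If there is no nonzero antidiagonal element, then $\mathfrak p=(L,L')$ for systems $L,L'\subset\mathbb H^n$. Their quaternionic spans are orthogonal by (5), so Lemma 1 gives $P(\tau,\tau')$.

Otherwise $\mathfrak p$ contains some $cE_{21}\pm\bar cE_{12}$ with $|c|=1$. Multiply the second row by $\bar c$ on the left and the second column by $\pm c$ on the right. This preserves $\mathfrak a$ and turns that element into $K$.

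*Part 2.* The map $z\mapsto[E_{11},K,z]=Jz-zJ$ preserves $\mathfrak p$. It acts by
$$sE_{11}\mapsto-sK,\qquad sE_{22}\mapsto sK,\qquad sK+tJ\mapsto2s(E_{11}-E_{22}),$$
and by $(u,v)\mapsto(v,-u)$ on the lower block. Hence
$$\mathfrak p=\mathrm{Sym}(S)\oplus TJ\oplus(U,U)$$
for a space $U$ of columns in the lower block.

Suppose $J\in\mathfrak p$. Then $E_{12}\in\mathfrak p$, so $z\mapsto[E_{11},E_{12},z]=-zJ$ preserves $\mathfrak p$. Applying it to $sI$ and $tJ$ gives $S=T$. Thus $\mathfrak p=(L,L)$, where $L=S^2\oplus U$ is a system of height at least two. Lemma 1 gives the assertion.

Suppose $J\notin\mathfrak p$. Then $U=0$ by (5) with $u=v$. Also $T\subset\mathrm{Im}\,\mathbb H$, since $\mathbb RJ$ and $(\mathrm{Im}\,\mathbb H)J$ lie in different summands. Write $S=\mathbb R\oplus S_0$ with $S_0\subset\mathrm{Im}\,\mathbb H$. For $s,s'\in S_0$ and $t\in T$,
$$\begin{aligned}[sE_{11},E_{11},s'K]&=(ss'+s's)K+(ss'-s's)J,\\ [sE_{11},E_{11},tJ]&=(st-ts)K+(st+ts)J.\end{aligned}$$
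In terms of the cross product on $\mathrm{Im}\,\mathbb H$, these give
$$S_0\times S_0\subset T,\qquad S_0\times T\subset S_0,\qquad S_0\perp T.$$
They exclude $\dim S_0=3$. After a rotation, three possibilities remain.

- $S_0=0$ and $\mathbb R\oplus T=\mathbb K_{m-1}$. This is $\mathbb RI\oplus\mathcal S_m$.
- $S_0=\mathbb Ri$ and $T=0$. This is $\mathrm{Sym}(\mathbb C)$.
- $S_0=\mathbb Rj\oplus\mathbb Rk$ and $T=\mathbb Ri$. This is $i\,\mathfrak{sp}(2)$, which is congruent to $\mathfrak{sp}(2)$. ∎

## 5. The remaining systems

Suppose that $\dim\mathfrak p\ge2$ and $\mathfrak p\cap\mathfrak a=\mathbb Rh$, where $h=\mathrm{diag}(a,1)$ and $a>1$.

### 5.1. Lowering operators

On $W=\mathbb H^2\oplus\mathbb H^n$, with standard basis $e_1,e_2,f_1,\dots,f_n$, put
$$\hat x=\begin{pmatrix}0&x^*\\ x&0\end{pmatrix},\qquad\sigma=\begin{pmatrix}I_2&0\\0&-I_n\end{pmatrix},\qquad H=\hat h.$$
The bracket (1) corresponds to $[[\hat x,\hat y],\hat z]$. Therefore $\mathfrak g=\hat{\mathfrak p}+[\hat{\mathfrak p},\hat{\mathfrak p}]$ is a Lie algebra. It is closed under adjoints, and its self-adjoint part is $\hat{\mathfrak p}$. Every $X\in\mathfrak g$ satisfies $X^*=-\sigma X\sigma$, that is,
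$$\eta^*X\xi=-\overline{(\sigma\xi)^*X(\sigma\eta)}\qquad(\xi,\eta\in W).\tag{6}$$

The eigenvectors of $H$ for its nonzero eigenvalues $\pm a,\pm1$ are
$$\xi_{\pm a}=(e_1\pm f_1)/\sqrt2,\qquad\xi_{\pm1}=(e_2\pm f_2)/\sqrt2.$$
Its kernel $W_0$ is spanned by $f_3,\dots,f_n$. We have $\sigma\xi_\alpha=\xi_{-\alpha}$, and $\sigma=-1$ on $W_0$.

Let $\mathfrak g_\lambda=\{X\in\mathfrak g:[X,H]=\lambda X\}$. Its elements lower eigenvalues of $H$ by $\lambda$. By the table in Section 2, the self-adjoint part of $\mathfrak g_0$ is $\mathbb RH$. Hence
$$\hat{\mathfrak p}=\mathbb RH\oplus\bigoplus_{\lambda>0}\{X+X^*:X\in\mathfrak g_\lambda\}.$$

Let $0\ne X\in\mathfrak g_\lambda$ with $\lambda>0$. Then $[X^*,X]$ is a self-adjoint element of $\mathfrak g_0$, so it equals $\kappa H$. Here $\kappa\ne0$, since a nonzero nilpotent operator is not normal. As $X^*\xi_a=0$, we get
$$|X\xi_a|^2=\kappa a,\qquad|X\xi_1|^2=\kappa+|X^*\xi_1|^2.$$
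So $\kappa>0$, and both $X\xi_a$ and $X\xi_1$ are nonzero. Thus $a-\lambda$ and $1-\lambda$ are eigenvalues of $H$. The latter forces $\lambda\in\{1,2,a+1\}$.

If $\lambda=a+1$, then $X^*\xi_1=0$, and (6) gives $|X\xi_a|=|X\xi_1|$. This contradicts $a>1$. Since $a-\lambda$ is an eigenvalue, we are left with
$$(a,\lambda)=(3,2),\quad(2,1),\quad(2,2).$$

In all three cases, (6) shows that $X$ has the form
$$\begin{gathered}X\xi_a=\xi_1c+v,\qquad X\xi_1=u-\xi_{-1}d,\qquad X\xi_{-1}=-\xi_{-a}\bar c,\qquad X\xi_{-a}=0,\\ Xz=\xi_{-1}u^*z+\xi_{-a}v^*z\quad(z\in W_0),\end{gathered}\tag{7}$$
with $c\in\mathbb H$, $d\in\mathrm{Im}\,\mathbb H$ and $u,v\in W_0$. Terms that do not lower by $\lambda$ vanish. Eliminating $\kappa$ gives
$$|c|^2+|v|^2=a\,(|u|^2+|d|^2-|c|^2).\tag{8}$$
Evaluating on $e_1,e_2$ shows that $X+X^*=\hat x$, where
$$x=\begin{pmatrix}0&\bar c\\ c&d\\ \sqrt2v&\sqrt2u\end{pmatrix}.\tag{9}$$

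Let $C$ be the real space of coefficients $c$ that occur. **If $C\ne0$, we may assume $1\in C$.** To arrange this, take a unit $c\in C$, and multiply the second row by $\bar c$ and the second column by $c$. This fixes $h$.

### 5.2. The case $a=3$

Here $u=v=0$, and (8) reads $3|d|^2=4|c|^2$. So $c$ determines $X=X_c$, and $d=d(c)$ is real linear in $c$.

Since $[X_c,X_{c'}]\in\mathfrak g_4=0$, evaluation on $\xi_3$ gives $d(c)c'=d(c')c$. Taking $c'=1$ gives $d(c)=d(1)c$, and then $cc'=c'c$. Thus $\dim C\le2$. Also $d(1)\perp C$, because $d(1)C$ is imaginary.

After a rotation, $C$ is $\mathbb R$ or $\mathbb C$, and $d(1)=\frac2{\sqrt3}j$. By (9), $\mathfrak p$ is $P_{1/3}(2)$ or $P_{1/3}(3)$.

### 5.3. The case $a=2$

By (7) and (8):

- $\mathfrak g_1=\{X_c:c\in C\}$, where $X_c$ has $d=v=0$ and $u=u(c)$, with $|u(c)|^2=\frac32|c|^2$.
- $\mathfrak g_2=\{Y_d:d\in D\}$ for a subspace $D\subset\mathrm{Im}\,\mathbb H$, where $Y_d$ has $c=u=0$ and $v=v(d)$, with $|v(d)|^2=2|d|^2$.

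The maps $u$ and $v$ are real linear. We claim that
$$v(d)^*v(d')=2\,\mathrm{Re}(\bar dd'),\qquad u(c)^*v(d)=-dc,\qquad u(c)^*u(c')=c'\bar c+\tfrac12c\,\overline{c'}.\tag{10}$$

Recall that $\mathfrak g_3=\mathfrak g_4=0$. The equation $[Y_d,Y_{d'}]\xi_2=0$ says that $v(d)^*v(d')$ is real, so the first formula follows by polarization. The equation $[X_c,Y_d]\xi_2=0$ is the second formula.

For the third, put $g=u(c)^*u(c')$ and write $[X_c,X_{c'}]=Y_\delta$. Evaluation on $\xi_1$ and $\xi_2$ gives
$$\delta=\bar g-g,\qquad v(\delta)=u(c)c'-u(c')c.$$
Multiply the last equation by $u(c)^*$ and use the second formula:
$$(g-\bar g)c=\tfrac32|c|^2c'-gc.$$
Thus $2g-\bar g=\frac32c'\bar c$. This equation and its conjugate give the third formula. They also give $\delta=\mathrm{Im}(c\,\overline{c'})$.

Next we determine $C$ and $D$. If $C=0$, a rotation makes $\mathbb R\oplus D=\mathbb K_w$. If $1\in C$, the formula for $\delta$ gives $\mathrm{Im}\,C\subset D$. Moreover, $[X_c^*,Y_d]\in\mathfrak g_1$ sends $\xi_2$ to
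$$\xi_1u(c)^*v(d)=-\xi_1dc,$$
so $DC\subset C$. Hence $C=\mathbb R\oplus D$ is a subalgebra of $\mathbb H$. After a rotation it is $\mathbb R$, $\mathbb C$ or $\mathbb H$.

Finally, $\nu(t+d,c)$ is $th$ plus the matrix (9) formed from
$$u_0(c)=\tfrac1{\sqrt2}(\bar ci,\bar cj,\bar ck)^T,\qquad v_0(d)=\sqrt2\,(d_1,d_2,d_3)^T.$$
These vectors satisfy (10), since $-ipi-jpj-kpk=p+2\bar p$ for $p\in\mathbb H$. Two families of vectors with the same Gram matrix differ by a quaternionic linear isometry between their spans. Therefore
$$\mathfrak p\cong P_{1/2}(w,\ell),\qquad\text{with }\ell=2\text{ exactly when }\mathfrak g_1\ne0.\tag{11}$$
Note that $\mathfrak g_1\neq0$ means that $1$ is an eigenvalue of $y\mapsto[y,h,h]$ on $\mathfrak p$.

Every nonzero system is therefore congruent to a model.

## 6. Every model is a system

Lines are systems. For $w\ne3$, the spaces $L_\tau$ and $G(\tau)$ are closed under $xy^*z$, so they are systems.

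The spaces $\mathrm{Im}\,\mathbb H=k\mathbb K_3$ and $\mathfrak{sp}(2)$ are fixed spaces of the automorphism $x\mapsto-x^*$ of (1). The space $\mathrm{Sym}(\mathbb C)$ is the fixed space of transposition on $\mathbb C^{2\times2}$, which also preserves (1).

The bracket is computed blockwise on $P_0(\tau)$, $P_1(\tau)$ and $P(\tau,\tau')$. We treated $\mathcal S_m$ in Section 3, and adding $\mathbb RI$ creates no new commutators. Two families remain.

**Slope $1/3$.** Take $n=2$ and $a=3$. For $c\in\mathbb C$, define $X_c$ by (7) with $u=v=0$ and $d=\frac2{\sqrt3}jc$. Let $Z$ be the $\mathbb H$-linear map with $Z\xi_\alpha=\mathrm{sgn}(\alpha)\,\xi_\alpha i$. On the four basis vectors we read off
$$[X_1,H]=2X_1,\quad[X_1^*,X_1]=\tfrac13H,\quad Z^*=-Z,\quad Z^2=-1,\quad ZH=HZ,\quad ZX_1=X_1Z=X_i.$$
So $H,\sqrt3X_1^*,\sqrt3X_1$ define a representation of $\mathfrak{sl}_2(\mathbb C)$, with $Z$ as the complex structure.

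By (9), it maps the traceless Hermitian matrices onto $\{\hat x:x\in P_{1/3}(3)\}$, and the real ones among them onto $\{\hat x:x\in P_{1/3}(2)\}$. Both models are therefore systems. They have constant slope $\frac13$, since each traceless Hermitian matrix is $\mathrm{SU}(2)$-conjugate to a diagonal one.

**Slope $1/2$** (compare [K1, §6]). Regard $\mathbb H\oplus\mathbb H^2$ as $\mathbb C^6=V_1\oplus V_2$, with the antiunitary map $\mathsf j$ given by right multiplication by $j$. Then $\Lambda^3\mathbb C^6$ is a quaternionic inner product space through $\Lambda^3\mathsf j$. Grade it by the parity of the number of factors from $V_1$. The even and odd parts have complex dimensions $8$ and $12$.

For $x\in\mathbb H^2$, let $\hat x$ act on exterior powers as a derivation. On $\Lambda^3\mathbb C^6$ it is quaternionic linear and self-adjoint, and it reverses parity. For orthonormal quaternionic bases $b_0$ of $V_1$ and $b_1,b_2$ of $V_2$, put
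$$\omega=b_0\wedge\mathsf jb_0-b_1\wedge\mathsf jb_1-b_2\wedge\mathsf jb_2.$$
This is independent of the bases, even, and fixed by $\Lambda^2\mathsf j$. If $|x|=1$, we can choose the bases so that $\hat x$ interchanges $b_0,b_1$ and kills $b_2$. Hence $\hat x\omega=0$.

So $\omega\wedge\mathbb C^6$ is an invariant, graded, quaternionic copy of $\mathbb C^6$. Its orthogonal complement has even and odd parts of complex dimensions $8-4$ and $12-2$, and is thus $\mathbb H^2\oplus\mathbb H^5$. Restriction to this complement defines a real linear map $\rho:\mathbb H^2\to\mathbb H^{5\times2}$ that preserves (1).

For $|x|=1$, the eigenvalues of $\hat x$ on $\mathbb C^6$ are $1,1,0,0,-1,-1$. Its positive eigenvalues on $\Lambda^3\mathbb C^6$ are $2,2,1,1,1,1$, and those on the complement are $2,2,1,1$. Thus $\rho(x)$ has singular values $2,1$.

For each type $\tau=(w,\ell)$ with $\ell\le2$, the space $\rho(L_\tau)$ is therefore a system of dimension $w\ell$ and constant slope $\frac12$. By Section 5, or trivially if it is a line, it is congruent to some $P_{1/2}(\tau')$.

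For a unit vector $x$, the operator $y\mapsto[y,x,x]$ has eigenvalues $0,4$ on $x\mathbb H$ and eigenvalue $1$ on its orthogonal complement, by (2). So for every unit $x\in L_\tau$, it has eigenvalue $1$ on $L_\tau$ exactly when $\ell=2$. By (11) and dimension, $\tau'=\tau$.

Thus all the $P_{1/2}(\tau)$ are systems. Dimension and this eigenvalue also show that they are pairwise noncongruent. This completes (a).

## 7. Rank, congruence and maximality

### Proof of (c)

By the table in Section 2, $\mathfrak a$ is maximal abelian. A system therefore has rank two exactly when it contains a congruent copy of $\mathfrak a$. The models claimed to have rank two contain one. All the others have constant slope, so they do not. ∎

### Proof of (b)

In rank one, slope, dimension and height separate the models, apart from three situations.

- The models $P_{1/2}(\tau)$ were separated in Section 6.
- $\mathcal S_4$ and $P_1(4,1)$ are separated by (3).
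- The matrices in $P_0(\tau)$ have a nonzero common kernel, while those in $G(w,1)$ do not.

In $P(\tau,\tau')$, the matrices of rank one are the nonzero elements of the two factors. They have just two kernels, and they determine the unordered pair $\{\tau,\tau'\}$. Every other rank two model contains a copy of $\mathrm{Sym}(\mathbb R)$, where infinitely many kernels occur.

Among these other models, dimension and height separate all but two pairs:
$$\mathbb RI\oplus\mathcal S_3\ \text{ and }\ G(1,2),\qquad\qquad\mathbb RI\oplus\mathcal S_5\ \text{ and }\ \mathrm{Sym}(\mathbb C).$$
In the first member of each pair, $\hat I$ commutes with all of $\hat{\mathfrak p}$. In the second member, the table in Section 2 shows that an element with this property must lie in $\mathfrak a$, and then that it is zero. ∎

### Proof of (d)

First, every proper system lies in a copy of a listed one. Models of height less than $n$ lie in $G(4,n-1)$. The unlisted proper models of height $n$ are covered as follows.

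- $P_0(\tau)$ lies in $P_0(4,n)$.
- In $\mathrm{Geo}(s)$, $P_{1/2}(w,1)$, $P_1(\tau)$ and $P(\tau,\tau')$, the first columns and the second columns have orthogonal quaternionic spans. These models lie in a copy of some $P((4,\ell),(4,n-\ell))$.
- $\mathcal S_m$ and $\mathbb RI\oplus\mathcal S_m$ lie in $\mathbb RI\oplus\mathcal S_5$, and $P_{1/3}(m)$ lies in $i\,\mathfrak{sp}(2)$.
- $\mathrm{Sym}(\mathbb C)$, and $G(w,\ell)$ and $P_{1/2}(w,2)$ with $w\le2$, can be written with complex entries. They lie in a copy of $G(2,n)$.

Conversely, let $\mathfrak p$ be listed in (d), and let $\mathfrak q\supsetneq\mathfrak p$ be a system. We show that $\mathfrak q=\mathfrak m$. In Lemma 2, $\dim S=4$ occurs only for $G(4,\ell)$. This gives the following criterion.

> $(*)$ A system of height $n$ equals $\mathfrak m$ if it contains $\mathfrak a$, a nonzero antidiagonal matrix, and one of $\mathbb HE_{11}$, $\mathbb HE_{22}$.

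- **$P((4,\ell),(4,n-\ell))$.** Order the rows so that $\mathfrak p\supset\mathfrak a$. Since $\dim\mathfrak q>4n$, the system $\mathfrak q$ is not a $P(\tau,\tau')$. Lemma 2 and $(*)$ apply.
- **$P_0(4,n)$.** Here $\mathfrak q$ contains some $(0,y)\ne0$. After a left multiplication, which preserves $\mathfrak p$, it contains $E_{22}$. Now $(*)$ applies. Taking adjoints handles $G(4,1)$ when $n=2$.
- **$P_{1/2}(4,2)$, with $n=5$.** The system $\mathfrak q$ contains $\mathrm{diag}(2,1)$ and has dimension greater than $8$. By Section 5 it contains $\mathfrak a$. It then contains the components of every $\nu(q,c)$ in the seven summands, so $(*)$ applies.
- **$G(2,n)$, and $G(4,n-1)$ with $n\ge3$.** By Lemma 2, $\mathfrak q\cong G(w,\ell)$. Since $\dim\mathfrak q>4n$, we have $w=4$. Height in the first case, and dimension in the second, force $\ell=n$.
- **$\mathbb RI\oplus\mathcal S_5$ and $i\,\mathfrak{sp}(2)$, with $n=2$.** Their pairs $(\dim S,\dim T)$ are $(1,3)$ and $(3,1)$. The only componentwise larger pair in Lemma 2 is $(4,4)$.

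This completes the proof of the theorem. ∎

## 8. Comparison with Klein's statement

This comparison refers to the arXiv version of [K1]. In bases adapted to Klein's data,
$$H_+=E_{11},\qquad H_-=E_{22},\qquad M_{c,\pm1}=(cE_{21}\pm\bar cE_{12})/\sqrt2.$$
His spaces $L_\pm(A)$ are the two columns, and his map $J$ sends $(x,0)$ to $(0,-x)$. His characteristic angle is the arctangent of the slope. His types $(\mathbb R,\ell)$, $(\mathbb C,\ell)$, $(\mathbb S^3)$, $(\mathbb H,\ell)$ have $w=1,2,3,4$. We read $(\mathbb P,\frac\pi4,\tau)$ as the diagonal embedding given in his Section 6.

These substitutions give the last column of our table. In his formula for $(\mathbb S^5,\frac\pi4)$, the vector $H_++H_-$ is a sign misprint for $H_+-H_-$. There are two substantive corrections.

1. For $n=2$, [K1] has only one four-dimensional type of angle $\frac\pi4$. It assigns both $P_1(4,1)$ and $\mathcal S_4$ to this type and asserts that systems of the same type are congruent. By (3), there are two classes. Both occur for every $n\ge2$.
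2. The system $P_{1/2}(3,1)$ is listed as maximal for $n=4$, also in [K3]. The formula for $\nu(q,0)$ shows that it lies properly in a copy of $P((1,3),(3,1))$, which has height $4$. It is never maximal.

## 9. The complex Grassmannian

The proof also gives Klein's list of the types that occur in $G_2(\mathbb C^{n+2})$ [K1, Theorem 7.1].

**Corollary.** *A model of height at most $n$ has a congruent copy in $\mathbb C^{n\times2}$ if and only if it is one of the following:*

- $P_0(\tau)$, $P_{1/2}(\tau)$, $G(\tau)$ *or* $P(\tau,\tau')$, *with* $w,w'\le2$;
- $P_1(\tau)$, *for any type* $\tau$;
- $\mathrm{Geo}(s)$, $P_{1/3}(2)$, $\mathrm{Sym}(\mathbb C)$, *or* $\mathbb RI\oplus\mathcal S_m$ *with* $m\le3$.

*Proof.* For a system in $\mathbb C^{n\times2}$, the singular value decomposition and the diagonal normalizations can be done over $\mathbb C$. Then $F\subset\mathbb C$ when Lemma 1 is used with $r=1$, and $S,T\subset\mathbb C$ in Lemma 2. In Section 5 we have $d\in\mathbb Ri$. These facts give the stated bounds and exclude $\mathfrak{sp}(2)$.

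For slope one, note that anticommuting invertible complex matrices are traceless. So $\dim F\ge4$ forces $F=\mathbb RI\oplus\mathfrak{su}(2)$. This is an algebra, which excludes $\mathcal S_4$ and $\mathcal S_5$.

Conversely, $(\mathbb RI\oplus\mathfrak{su}(2))^\ell$ is closed under $xy^*z$. By Lemma 1 it is congruent to $P_1(4,\ell)$, so it contains a copy of every $P_1(w,\ell)$. A rotation taking $j$ to $i$ makes $P_{1/3}(2)$ complex. The other listed models were written with complex entries in Section 1. ∎
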